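\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Multi-Soliton Solutions of the Nonlocal KdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hirota-Satsuma system reduces to a complex Korteweg-de Vries (KdV) equation and to three nonlocal complex KdV equations. We give their $N$-soliton solutions on a real background $u_0$ and study when these are nonsingular and bounded. The space-reversal equation has such coupled $N$-soliton solutions if and only if $u_0<0$ and $N$ is even. The complex and the space-time-reversal equations have them, for every $N$, if and only if $u_0<0$. The time-reversal equation has none when $u_0\le 0$.
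\end{abstract}

\section{Introduction}

The nonlocal reductions of Ablowitz and Musslimani \cite{AM1}, \cite{AM2} have produced many integrable equations with reflected arguments. Equations of KdV type arise from the Hirota-Satsuma (HS) system \cite{HS} in the form
\begin{align}
&au_t=-u_{xxx}+3v_{xxx}-6uu_x+6vu_x+12uv_x,\label{a}\\
&av_t=-v_{xxx}+3u_{xxx}-6vv_x+6uv_x+12vu_x.\label{b}
\end{align}
A real space-time reversal reduction of the HS system appears among the Alice-Bob systems of Lou \cite{Lou}; see also \cite{LH}. G\"urses and Pekcan \cite{GP} found the complex reductions
\begin{equation}\label{red}
v(x,t)=\bar u(\varepsilon_1x,\varepsilon_2t),\qquad \varepsilon_1^2=\varepsilon_2^2=1,\qquad a=\varepsilon_1\varepsilon_2\bar a\ne0,
\end{equation}
which were recently derived also from four-dimensional Chern-Simons theory \cite{GaP}. With this function $v$, equation (\ref{a}) is the complex KdV equation for $(\varepsilon_1,\varepsilon_2)=(1,1)$. It is the S-, T-, and ST-reversal nonlocal complex KdV equation for $(-1,1)$, $(1,-1)$, and $(-1,-1)$, respectively. In the S and T cases $a$ is pure imaginary.

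One-soliton solutions of these equations were obtained in \cite{GP}. All the nonsingular examples given there for the S- and T-reversal equations are independent of $t$. Multi-soliton solutions of the unreduced system are known from Hirota's method \cite{HS}, \cite{Tam}, from the KP hierarchy \cite{SH}, and from Darboux transformations \cite{HL}. These constructions do not tell whether (\ref{red}) can hold without creating poles. As far as we know, no nonsingular moving soliton has been found for the S- or the T-reversal equation.

In this work we study this question for an arbitrary number of solitons. The HS system has \emph{KdV solitons}, with $u=v$, and \emph{coupled solitons}, with $u\ne v$. We call a solution \emph{regular} if it is nonsingular and bounded on $\mathbb R^2$. Our main result concerns the solutions made of $N$ coupled solitons with distinct velocities on a real background $u_0$ (Definition \ref{def}).

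\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] For every $N\geq1$, the complex KdV equation and the ST-reversal equation have regular coupled $N$-soliton solutions if and only if $u_0<0$.
\item[(ii)] The S-reversal equation has regular coupled $N$-soliton solutions if and only if $u_0<0$ and $N$ is even.
\item[(iii)] The T-reversal equation has no regular coupled $N$-soliton solution if $u_0\le0$, if $N$ is odd, or if $N=2$. In the remaining cases no choice of wave numbers gives a regular solution for all positions of the solitons.
\end{enumerate}
\end{thm}

In Section 2 we give the $N$-soliton solutions of the HS system. In Section 3 we find necessary and sufficient conditions for a regular solution to satisfy (\ref{red}), and an obstruction to regularity. In Section 4 we prove Theorem \ref{main}, with further statements on solutions containing KdV solitons.

\section{$N$-soliton solutions of the HS system}

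Let $u=p+q$ and $v=p-q$. The system (\ref{a}), (\ref{b}) becomes
\[
ap_t=2p_{xxx}+12pp_x-24qq_x,\qquad aq_t=-4q_{xxx}-12pq_x.
\]
It is solved by $p=u_0+2(\ln f)_{xx}$, $q=g/f$ if
\begin{align}
&(aD_t+4D_x^3+12u_0D_x)\{g\cdot f\}=0,\label{H1}\\
&(aD_xD_t-2D_x^4-12u_0D_x^2)\{f\cdot f\}=-12g^2.\label{H2}
\end{align}
The construction below is the KP reduction of Satsuma and Hirota \cite{SH}, written on the background $u_0$. We include a proof because we need its determinant form.

Let $N=N_1+N_2\ge1$. The indices $j,n\le N_1$ label the coupled solitons, and $N_1<m\le N$ labels the KdV solitons. Choose complex numbers $k_j,l_j,h_m$ with $k_j^2+l_j^2=-2u_0$, and assume that there is no resonance:
\begin{equation}\label{nonres}
\text{the numbers }\pm k_j,\ \pm l_j,\ \pm h_m\text{ are pairwise distinct.}
\end{equation}
Put $K_j=k_j-l_j$, $d_j=k_j+l_j$, and $K_m=2h_m$, so that $K_j^2+d_j^2=-4u_0$. Each soliton has the phase $\theta=Kx+\omega t$, where
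\[
a\omega_j=-4K_j^3-12u_0K_j,\qquad a\omega_m=2K_m^3+12u_0K_m.
\]
With an auxiliary variable $y$ and nonzero constants $c_j,W_m$ we introduce labels $\alpha\in\{j,j^*,m\}$ and the quantities
\[
\begin{array}{ll}
(P_j,Q_j)=(k_j,l_j), & E_j=c_je^{\theta_j+K_jd_jy},\\
(P_{j^*},Q_{j^*})=(-l_j,-k_j),\qquad & E_{j^*}=-c_je^{\theta_j-K_jd_jy},\\
(P_m,Q_m)=(h_m,-h_m), & E_m=W_me^{\theta_m}.
\end{array}
\]
Summing over all sets $J$ of labels, define
\begin{equation}\label{tau}
\tau=\sum_J\ \prod_{\{\alpha,\beta\}\subset J}A_{\alpha\beta}\prod_{\alpha\in J}E_\alpha,\qquad
A_{\alpha\beta}=\frac{(P_\alpha-P_\beta)(Q_\alpha-Q_\beta)}{(P_\alpha-Q_\beta)(Q_\alpha-P_\beta)}.
\end{equation}

\begin{thm}\label{sol}
The functions $f=\tau|_{y=0}$ and $g=\tau_y|_{y=0}$ satisfy (\ref{H1}) and (\ref{H2}).
\end{thm}

\begin{proof}
Let $x_1=x+12u_0t/a$, $x_2=y$, and $x_3=8t/a$. Then $E_\alpha$ is a constant times $\exp\sum_{r=1}^4(P_\alpha^r-Q_\alpha^r)x_r$ at $x_4=0$. So $\tau$ is a soliton solution of the KP hierarchy, and it satisfies \cite{JM}
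\[
(D_1^4+3D_2^2-4D_1D_3)\{\tau\cdot\tau\}=0,\qquad ((D_1^3+2D_3)D_2-3D_1D_4)\{\tau\cdot\tau\}=0.
\]
Since $P_\alpha^4-Q_\alpha^4=-2u_0(P_\alpha^2-Q_\alpha^2)$, we may replace $D_4$ by $-2u_0D_2$. Using $aD_t=8D_3+12u_0D_1$, the second equation becomes (\ref{H1}). The first becomes (\ref{H2}) provided that $\tau_{yy}=0$ at $y=0$.

To prove this, let $\xi^\pm(k)=kx+(8k^3+12u_0k)t/a\pm k^2y$, and define column vectors $\psi,\phi$ by
\[
\psi_j=X_je^{\xi^+(k_j)}+e^{\xi^+(l_j)},\quad \phi_j=X_je^{\xi^-(k_j)}-e^{\xi^-(l_j)},\quad \psi_m=e^{\xi^+(h_m)},\quad \phi_m=e^{\xi^-(h_m)}.
\]
Let
\begin{equation}\label{M}
M=\mathrm{diag}(0,\dots,0,C_{N_1+1},\dots,C_N)+\int\psi\phi^T\,dx,
\end{equation}
where $\int e^{kx}dx=e^{kx}/k$. Fix the constants $X_j,C_m$ by
\begin{equation}\label{XC}
c_j=X_j\prod_{n\ne j}\frac{k_j-l_n}{l_j-l_n}\prod_n\frac{l_j+l_n}{k_j+l_n},\qquad
W_m=\frac1{2h_mC_m}\prod_n\Big(\frac{h_m-l_n}{h_m+l_n}\Big)^2.
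\end{equation}
Expand $\det M$ in rows and columns, and apply Cauchy's formula
\[
\det\Big[\frac1{a_r+b_s}\Big]=\frac{\prod_{r<s}(a_r-a_s)(b_r-b_s)}{\prod_{r,s}(a_r+b_s)}.
\]
Start from the term that contains only the $l_j$ and the $C_m$. Replacing $l_j$ by $k_j$ in row $j$ multiplies it by $E_j$, and doing so in column $j$ multiplies it by $E_{j^*}$. Replacing $C_m$ by the row and column of $h_m$ multiplies it by $E_m$. Each pair of replacements gives the additional factor $A_{\alpha\beta}$. Hence $\det M$ equals $\tau$ times a nonvanishing factor independent of $y$.

We have $M_y=\psi_x\phi^T-\psi\phi_x^T$. Now set $y=0$, and let $\Lambda$ be the diagonal matrix with entries $k_j^2+u_0$ and $h_m^2+u_0$. Then
\[
\psi_{xx}+u_0\psi=\Lambda\phi,\qquad \phi_{xx}+u_0\phi=\Lambda\psi.
\]
For $\Phi=\phi_x\phi^T-\phi\phi_x^T$ and $\Psi=\psi_x\psi^T-\psi\psi_x^T$ this gives
\[
\Phi=\Lambda M-M^T\Lambda,\qquad \Psi=\Lambda M^T-M\Lambda,\qquad M_{yy}=\Lambda\Phi-\Psi\Lambda.
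\]
In the first two identities both sides have the same $x$-derivative and no constant term.

Let $Y=M^{-1}$ at a point where it exists, and let $S_{rs}=(\partial_x^r\phi)^TY\partial_x^s\psi$. Then $Y\Psi Y^T=Y\Lambda-\Lambda Y^T$ and $Y^T\Phi Y=Y^T\Lambda-\Lambda Y$. As $\Phi$ and $\Psi$ are antisymmetric, we get
\[
\tr(YM_{yy})=\tr(Y\Psi Y^T\Phi)=2(S_{01}S_{10}-S_{00}S_{11}).
\]
On the other hand,
\[
(\tr YM_y)^2-\tr(YM_y)^2=(S_{01}-S_{10})^2-(S_{01}^2+S_{10}^2-2S_{00}S_{11}).
\]
The sum of these two expressions is $(\det M)_{yy}/\det M$, and it vanishes.
\end{proof}

Changing the sign of $d_j$ and $c_j$ only interchanges $j$ and $j^*$. Therefore $f$ and $g$ depend only on the \emph{data} $(K_j,Z_j)$ and $(K_m,W_m)$, where $Z_j=2K_jd_jc_j$. Let
\[
F_j=\frac1{8K_j^2(K_j^2+2u_0)},\qquad \rho_{jn}=\frac{K_j-K_n}{K_j+K_n},\qquad R_{jm}=\frac{(K_m-K_j)^2+K_j^2+4u_0}{(K_m+K_j)^2+K_j^2+4u_0}.
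\]
We have $A_{j^*n^*}=A_{jn}$, $A_{j^*n}=A_{jn^*}$, and
\begin{equation}\label{A}
c_j^2A_{jj^*}=-F_jZ_j^2,\qquad A_{jn}A_{jn^*}=\rho_{jn}^2,\qquad A_{jm}=A_{j^*m}=R_{jm}.
\end{equation}
For the middle identity put $K_\pm=K_j\pm K_n$ and $d_\pm=d_j\pm d_n$. Then
\[
A_{jn}=\frac{d_-^2-K_-^2}{d_-^2-K_+^2},\qquad A_{jn^*}=\frac{d_+^2-K_-^2}{d_+^2-K_+^2},\qquad d_+d_-=-K_+K_-.
\]

The sign of any wave number can be chosen freely. Indeed, $\tau/E_\alpha$ is again of the form (\ref{tau}), with $P_\alpha$ and $Q_\alpha$ interchanged, $E_\alpha$ replaced by $1/E_\alpha$, and every other $E_\beta$ replaced by $A_{\alpha\beta}E_\beta$. Doing this for $m$, or for both $j$ and $j^*$, leaves $u$ and $v$ unchanged. Let
\[
G_\alpha=\prod_{\beta\ne\alpha}A_{\alpha\beta},\qquad \Pi_j=\frac{G_j}{A_{jj^*}}=\prod_{n\ne j}\rho_{jn}^2\prod_mR_{jm}.
\]
Changing all signs at once replaces $E_\alpha$ by $1/(G_\alpha E_\alpha)$. This gives the equivalent data
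\begin{equation}\label{inv}
\Big(-K_j,\ \frac1{F_j\Pi_jZ_j}\Big),\qquad \Big(-K_m,\ \frac1{G_mW_m}\Big).
\end{equation}

\begin{defi}\label{def}
The solution of Theorem \ref{sol} is an $N$-soliton solution if all $N$ wave numbers satisfy $\re K\neq0$ and the $N$ velocities $V=-\re\omega/\re K$ are distinct. It is a coupled $N$-soliton solution if moreover $N_2=0$.
\end{defi}

A real zero of $f$ is a pole of $p$, so $f$ does not vanish for a regular solution. Conversely, $f$ and $g$ have degree at most two in each $e^{\theta_j}$. Hence a coupled solution is regular, with all its derivatives bounded, if
\begin{equation}\label{low}
|f|\ge \mathrm{const}\prod_j(1+|e^{\theta_j}|^2),\qquad \mathrm{const}>0.
\end{equation}

\begin{Le}\label{asym}
A regular $N$-soliton solution satisfies
\begin{equation}\label{vel}
aV_j=4K_j^2+12u_0,\qquad aV_m=-2K_m^2-12u_0.
\end{equation}
It determines its data, up to numbering and the sign changes above.
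\end{Le}

\begin{proof}
Let $t\to+\infty$ with $x-V_jt$ bounded. The exponential of every other soliton tends to $0$ or to $\infty$. Divide $f$ and $g$ by the term of (\ref{tau}) formed by all the growing exponentials. By (\ref{A}), up to errors that are exponentially small together with their derivatives,
\begin{equation}\label{prof}
f\sim1+F_j(Z_j^+e^{\theta_j})^2,\qquad g\sim Z_j^+e^{\theta_j}.
\end{equation}
Here $Z_j^+$ is $Z_j$ multiplied by the factors $\rho_{jn}^2$ and $R_{jm}$ of the growing solitons. In the same way $f\sim1+W_m^+e^{\theta_m}$ and $g\sim0$ at the velocity $V_m$. At all other velocities $f\sim1$ and $g\sim0$.

If $\omega/K$ is not real for some soliton, then $\im\theta$ grows linearly along each line $\re\theta=\mathrm{const}$. The limiting form of $f$ then has zeros at arbitrarily large times, and $p$ is unbounded. So $\omega=-VK$, which is (\ref{vel}).

The limiting profiles determine the velocities and the types of the solitons, and hence each $K^2$. Once the signs are fixed, they also determine $Z_j^+$ and $W_m^+$, and so $Z_j$ and $W_m$.
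\end{proof}

\section{Reductions of the $N$-soliton solutions}

Imposing a nonlocal reduction on the parameters of a bilinear solution is a standard approach \cite{GP}, \cite{Feng}. Lemma \ref{asym} shows that the resulting conditions are also necessary.

\begin{pro}\label{cond}
Choose all $\re K>0$. An $N$-soliton solution satisfies (\ref{red}) if there is an involution $j\mapsto j'$, $m\mapsto m'$ with $K_{j'}=\bar K_j$, $K_{m'}=\bar K_m$, and
\begin{align}
&Z_{j'}=-\bar Z_j,&&W_{m'}=\bar W_m&&\text{if }\varepsilon_1=1,\label{c1}\\
&F_{j'}\Pi_{j'}Z_{j'}\bar Z_j=-1,&&G_{m'}W_{m'}\bar W_m=1&&\text{if }\varepsilon_1=-1.\label{c2}
\end{align}
For a regular solution these conditions are also necessary.
\end{pro}

\begin{proof}
The relation (\ref{red}) says that $(u,v)$ coincides with the solution defined by $\bar f(\varepsilon_1x,\varepsilon_2t)$ and $-\bar g(\varepsilon_1x,\varepsilon_2t)$. By (\ref{tau}) and $a=\varepsilon_1\varepsilon_2\bar a$, the latter is the $N$-soliton solution with the data
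\begin{equation}\label{mirror}
(\varepsilon_1\bar K_j,-\bar Z_j),\qquad(\varepsilon_1\bar K_m,\bar W_m).
\end{equation}
For $\varepsilon_1=-1$ apply (\ref{inv}) to make the real parts positive. The stated conditions say that the two sets of data agree. Necessity follows from Lemma \ref{asym}.
\end{proof}

Consider a regular solution of a reduced equation. If $a$ is real, (\ref{vel}) shows that all wave numbers are real, so the involution is the identity. If $a$ is imaginary, then $V_{j'}=-V_j$ and $V_{m'}=-V_m$. The solitons then come in \emph{mirror pairs}, apart from at most one soliton at rest. A soliton at rest has $K_j^2=-3u_0$ or $K_m^2=-6u_0$, so it requires $u_0<0$.

For imaginary $a$ there is a further restriction. It comes from the line that the reflection leaves fixed.

\begin{pro}\label{sig}
Consider a regular $N$-soliton solution satisfying (\ref{red}).
\begin{enumerate}
\item[(T)] In the T-reversal case there is no moving KdV soliton, and $N_1=0$ if $u_0\le0$.
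\item[(S)] In the S-reversal case suppose that no soliton is at rest. Then either $u_0<0$ and $N_2=0$, or $u_0>0$ and $N_2=2N_1$.
\end{enumerate}
\end{pro}

\begin{proof}
In case T we work on the line $t=0$ with the parameter $s=x$, and choose all $\re K>0$. In case S we work on $x=0$ with $s=t$, and choose all $\re\omega>0$. In both cases every $\re\theta$ increases with $s$, and the data (\ref{mirror}) obey the same choice of signs. By Lemma \ref{asym},
\[
K_{j'}=\varepsilon_1\bar K_j,\quad Z_{j'}=-\bar Z_j,\quad K_{m'}=\varepsilon_1\bar K_m,\quad W_{m'}=\bar W_m.
\]
We can take $d_{j'}=\varepsilon_1\bar d_j$. This is a free choice if $j'\neq j$. If $j'=j$, we are in case T and $d_j^2=-u_0>0$. Now (\ref{XC}) gives $X_{j'}=-\bar X_j$ and $C_{m'}=\varepsilon_1\bar C_m$. On the line, with $y=0$, we thus have $\phi_{j'}=-\bar\psi_j$ and $\phi_{m'}=\bar\psi_m$.

Permute the columns of $M$ by the involution and change the sign of the first $N_1$ columns. In case S also multiply by $i$. The result is a Hermitian matrix $H(s)$. It is invertible because $f\ne0$, so its signature is constant.

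Write $\hat k=k$ in case T and $\hat k=-ik$ in case S, and let $\sigma(k)=\sgn\re\hat k$. After rescaling by a diagonal congruence, $H(s)$ has a limit at each end of the line.
\begin{itemize}
\item As $s\to+\infty$, the limit is the Cauchy matrix $[1/(z_r+\bar z_{r_1})]$ whose nodes $z_r$ are the $\hat k_j$ and $\hat h_m$.
\item As $s\to-\infty$, the limit is the direct sum of the Cauchy matrix with nodes $\hat l_j$ and a block formed by the $C_m$.
\end{itemize}
By (\ref{nonres}) these matrices are finite and invertible. In particular no $\re\hat k_j$ or $\re\hat l_j$ vanishes. By Cauchy's formula, each leading principal minor of such a Cauchy matrix has the sign of $\prod\re z_r$. Its signature is therefore $\sum\sgn\re z_r$. In the last block a mirror pair gives a $2\times2$ Hermitian matrix with zero diagonal, whose signature is zero. Hence
\begin{equation}\label{count}
\sum_j\big(\sigma(k_j)-\sigma(l_j)\big)+\sum_m\sigma(h_m)=\sigma_0,
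\end{equation}
where $\sigma_0=\pm1$ if a KdV soliton is at rest, and $\sigma_0=0$ otherwise.

The $j$th term equals $2\sigma(K_j)$ if $|\re\hat K_j|>|\re\hat d_j|$, and zero if the opposite inequality holds. Equality is excluded. By (\ref{vel}), $K_j^2=-3u_0+ib$ and $d_j^2=-u_0-ib$ with $b$ real. In terms of the nondecreasing function $\chi(z)=z+\sqrt{z^2+b^2}$,
\[
2(\re K_j)^2=\chi(-3u_0),\quad 2(\re d_j)^2=\chi(-u_0),\quad 2(\im K_j)^2=\chi(3u_0),\quad 2(\im d_j)^2=\chi(u_0).
\]
So $N_1=0$ if $u_0=0$. Otherwise the $j$th term is nonzero exactly when $u_0<0$ in case T, and exactly when $u_0>0$ in case S.

In case T we have $\sigma(K_j)=\sigma(h_m)=1$, and (\ref{count}) gives the claim. In case S write $a=ia_0$. From (\ref{vel}),
\[
a_0\re\omega_j=-8(\re K_j)^2\im K_j,\qquad a_0\re\omega_m=4(\re K_m)^2\im K_m.
\]
So $\sigma(h_m)=-\sigma(K_j)=\sgn a_0$. Then (\ref{count}) gives $N_2=2N_1$ for $u_0>0$, and $N_2=0$ for $u_0\le0$. Since $N\geq1$, the case $u_0=0$ is impossible.
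\end{proof}

\section{$N$-soliton solutions of the reduced KdV equations}

\subsection{$N$-soliton solutions of the reduced local KdV equation}

\begin{thm}\label{local}
Let $a$ be real. A coupled $N$-soliton solution is a regular solution of the complex KdV equation if and only if, for every $j$, $K_j$ is real, $K_j^2<-2u_0$, and $Z_j$ is pure imaginary. In this case (\ref{low}) holds.
\end{thm}

\begin{proof}
For a regular solution $K_j$ is real, and $Z_j$ is imaginary by (\ref{c1}). Then $Z_j^+$ is imaginary too. The profile (\ref{prof}) has a pole unless $F_j<0$, that is, unless $K_j^2<-2u_0$.

Conversely, take $K_j>0$ and $d_j>0$. Then $k_j>\sqrt{-u_0}>l_j>0$, so (\ref{nonres}) holds for any distinct $K_j$. The constants $X_j$ are imaginary, and we write $X_je^{\theta_j}=i\tan\vartheta_j$ with $\vartheta_j$ real. By (\ref{M}), $f\prod_j\cos^2\vartheta_j$ is a nonzero constant times the Gram determinant in $L^2(-\infty,0)$ of the functions
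\[
s\longmapsto i\sin\vartheta_j\,e^{k_js}+\cos\vartheta_j\,e^{l_js},\qquad j=1,\dots,N.
\]
These functions are linearly independent for all real $\vartheta_1,\dots,\vartheta_N$. By compactness the determinant has a positive lower bound, which is (\ref{low}). The reduction holds by (\ref{c1}).
\end{proof}

\subsection{$N$-soliton solutions of the reduced nonlocal KdV equations}

\noindent\textbf{(a) S-reversal nonlocal complex KdV equation.}

A coupled soliton cannot be at rest. It would have $F_j=1/(24u_0^2)>0$. It would also have $\Pi_j>0$, because the factors of a mirror pair are complex conjugates. This contradicts (\ref{c2}), so $N_1$ is even. For $u_0\ge0$ no soliton is at rest, and Proposition \ref{sig} excludes regular coupled solutions. This proves the necessity in Theorem \ref{main}(ii). The next theorem proves the sufficiency.

\begin{thm}\label{S}
Let $u_0<0$, let $a$ be imaginary, and let $N=N_1$ be even. Let $\nu_1,\dots,\nu_N$ be distinct nonzero real numbers with $\nu_{j'}=-\nu_j$. For $\eta>0$ put $V_j=\eta\nu_j$ and, with principal square roots,
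\[
K_j=\sqrt{-3u_0+aV_j/4},\qquad d_j=\sqrt{-u_0-aV_j/4},\qquad c_j=G_j^{-1/2}e^{-K_jx_j+i\delta_j}.
\]
Here $x_j,\delta_j$ are real, $x_{j'}=-x_j$, $\delta_{j'}=\delta_j$, and $\sum_j|\delta_j|\le\pi/8$. There is $\eta_0>0$, independent of the $x_j$ and $\delta_j$, such that for $\eta<\eta_0$ these data give a regular coupled $N$-soliton solution of the S-reversal equation, with the velocities $V_j$.
\end{thm}

\begin{proof}
As $\eta\to0$, the $k_j$ and the $l_j$ tend to $\frac12(1+\sqrt3)\sqrt{-u_0}$ and $\frac12(1-\sqrt3)\sqrt{-u_0}$, with distinct first order terms. So (\ref{nonres}) holds for small $\eta$. Moreover
\[
A_{jn^*}=-\frac12+O(\eta),\qquad \rho_{jn}^2=-\Big(\frac{|a|\eta(\nu_j-\nu_n)}{48u_0}\Big)^2(1+O(\eta)),
\]
where $n=j$ is allowed in the first formula. By (\ref{A}), $A_{jn}$ is a positive multiple of $\eta^2(1+O(\eta))$.

The product $G_j$ contains $N$ factors $A_{jn^*}$, and $N$ is even. Hence $\arg G_j=O(\eta)$. Since $G_{j'}=\bar G_j$, we get $G_{j'}c_{j'}\bar c_j=1$. By (\ref{A}) this is the condition (\ref{c2}). It remains to prove (\ref{low}).

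\emph{The coefficients of $f$.} Let $e_j=c_je^{\theta_j}$. Consider the term of (\ref{tau}) that contains the labels $j\in I$ and the labels $n^*$ with $n\in I'$. Interchanging $I$ and $I'$ multiplies it by $(-1)^{|I|+|I'|}$ at $y=0$. So the terms with $|I|+|I'|$ odd cancel in $f$. For the others the limiting sign of the coefficient is
\[
(-1)^{|I'|}(-1)^{|I||I'|}=+1.
\]
Therefore $f=\sum_\mu B_\mu e_1^{\mu_1}\cdots e_N^{\mu_N}$, summed over all $\mu\in\{0,1,2\}^N$ with even sum. For small $\eta$,
\begin{equation}\label{B}
\arg B_\mu=O(\eta),\qquad \eta^{L}\le|B_\mu|\le\eta^{-L},\qquad L=2N^2.
\end{equation}

\emph{The dominant terms.} Fix $(x,t)$, and let $\mathcal M$ be the largest modulus of a term of this sum. Call $j$ large if $|e_j|>\eta^{-2L-1}$, and small if $|e_j|<\eta^{2L+1}$. Call $\mu$ principal if $\mu_j=2$ for all large $j$ and $\mu_j=0$ for all small $j$.

Suppose that $\mu$ violates this condition at $j$, and give $\mu_j$ the required value. If $\mu_j$ was $1$, there is another $n$ with $\mu_n=1$. In that case also change $\mu_n$, to $2$ if $|e_n|\geq1$ and to $0$ otherwise. The new multi-index has even sum, and by (\ref{B}) its term is at least $\eta^{-1}$ times larger. So every nonprincipal term has modulus at most $\eta\mathcal M$, and the largest term is principal.

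\emph{The phases.} We have
\[
e_j=G_j^{-1/2}e^{K_j(x-V_jt-x_j)+i\delta_j},\qquad \im K_j=O(\eta),\qquad \ln|G_j|=O(|\ln\eta|).
\]
If $j$ is neither large nor small, it follows that $x-V_jt-x_j=O(|\ln\eta|)$. Then $\arg e_j=\delta_j+O(\eta|\ln\eta|)$, uniformly in $x,t,x_j$.

Divide all principal terms by their common factor $\prod_{j\ \mathrm{large}}e_j^2$. Their arguments are then at most $\pi/4+O(\eta|\ln\eta|)\le\pi/3$ in absolute value. Hence, for small $\eta$,
\[
|f|\ge\frac{\mathcal M}2-3^N\eta\mathcal M\ge\frac{\mathcal M}4\ge\frac{\eta^L}4\prod_j\max(1,|e_j|^2).\qedhere
\]
\end{proof}

By (\ref{prof}) and its analogue for $t\to-\infty$, these solutions describe $N$ moving solitons that survive all their collisions. Some restriction on the speeds is necessary, as a single mirror pair shows.

Let $a$ be imaginary, $u_0\neq0$, $K_1=\bar K_2=\kappa(1+i\sigma)$ with $\kappa,\sigma>0$, and $V_1=-V_2=V$. By (\ref{vel}),
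\[
\kappa^2(1-\sigma^2)=-3u_0,\qquad |aV|=\frac{24|u_0|\sigma}{|1-\sigma^2|}.
\]
In particular $\sigma<1$ if and only if $u_0<0$. With $\zeta_j=Z_je^{\theta_j}$ and $\rho_{12}^2=-\sigma^2$,
\begin{align*}
&f=1+F_1\zeta_1^2+F_2\zeta_2^2+\frac{2\zeta_1\zeta_2}{(K_1+K_2)^2(K_1^2+K_2^2+4u_0)}+\sigma^4F_1F_2\zeta_1^2\zeta_2^2,\\
&g=\zeta_1+\zeta_2-\sigma^2\zeta_1\zeta_2(F_1\zeta_1+F_2\zeta_2).
\end{align*}
The coefficient of $\zeta_1\zeta_2$ can be read off from (\ref{H2}). Let $r=2\kappa x$ and $s=-2\kappa Vt$. Then $\theta_1+\theta_2=r+i\sigma s$ and $\theta_1-\theta_2=s+i\sigma r$. So $f/(\zeta_1\zeta_2)$ is a nonzero constant times
\begin{equation}\label{pair}
\tilde f=B+2\sigma^2\cosh(r+i\sigma s+\gamma_1)+2\cosh(s+i\sigma r+\gamma_2),
\end{equation}
where the constants $\gamma_1,\gamma_2$ depend on $Z_1,Z_2$, and
\[
B=2(1+\sigma^2)\sqrt{1+\frac{36\sigma^2}{(1-\sigma^2)^2}}.
\]

\begin{Le}\label{two}
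(i) If $B>2\cosh(3\pi/(2\sigma))$, then $\tilde f$ has a real zero for all $\gamma_1,\gamma_2$. This inequality holds for all $\sigma>1$, and for $\sigma<1$ close to $1$.

(ii) If $\sigma\le1/2$ and $\gamma_1=\gamma_2=0$, the solution is regular.
\end{Le}

\begin{proof}
(i) After a translation of $(r,s)$ we may assume that $\re\gamma_1=\re\gamma_2=0$ and $0\le\im\gamma_1\le2\pi$. Let $z=r+i\sigma s+\gamma_1$, and consider the rectangle $|\re z|\le r_0$, $\pi/2\le\im z\le3\pi/2$, with $r_0$ large.

Since $B>2\sigma^2$, the holomorphic function $B+2\sigma^2\cosh z$ has two zeros in the rectangle. Its modulus on the boundary is at least $B$. The last term of (\ref{pair}) has modulus at most $2\cosh(3\pi/(2\sigma))<B$ there. So $\tilde f$ has winding number two along the boundary, and it vanishes inside.

As $\sigma\to1$ we have $B\to\infty$. For $\sigma>1$ let $w=1-1/\sigma$ and $c=3\pi/2$. Then $B>12/w$. The inequality $we^{-cw}\le1/(ec)$ gives $e^{c/\sigma}\le e^{c-1}/(cw)<9/w$. Hence $2\cosh(c/\sigma)<10/w<B$.

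(ii) Changing the sign of $r$ or of $s$ conjugates $\tilde f$, so let $r,s\ge0$. On the axes $\tilde f\geq B-2>0$. For $0<r,s<\pi/\sigma$,
\[
\im\tilde f=2\sigma^2\sinh r\sin\sigma s+2\sinh s\sin\sigma r>0.
\]
Now let $\max(r,s)\ge\pi/\sigma$. Then $\mathcal M=\max(\sigma^2e^r,e^s)\ge e^{2\pi}/4>100$. The function $\tilde f$ differs from $\sigma^2e^{r+i\sigma s}+e^{s+i\sigma r}$ by at most $B+\sigma^2+1<12$.

If $\sigma|r-s|\le\pi/2$, the angle between these two terms is at most $\pi/2$. Otherwise one of them is at least $\sigma^2e^{\pi/(2\sigma)}>5$ times the other in modulus. In both cases $|\tilde f|\ge\mathcal M/2$. Thus $|\tilde f|\geq\mathrm{const}\,(\cosh r+\cosh s)$ everywhere, which is (\ref{low}).
\end{proof}

For $u_0<0$ the choice $\gamma_1=\gamma_2=0$ is given by $Z_1=\bar Z_2=F_1^{-1/2}/\sigma$, which satisfies (\ref{c2}). So the S-reversal equation has a regular mirror pair at every speed with $0<|aV|\le16|u_0|$. It has none at sufficiently large speeds.

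\medskip
\noindent\textbf{Example 1.} Take $u_0=-1$, $a=i$, and $K_1=2+i$, so that $V=16$. Let $\theta_1=(2+i)(x-16t)$, $\theta_2=(2-i)(x+16t)$, and $w^2=8(-13+16i)$. Then
\begin{align*}
&u=-1+2(\ln f_0)_{xx}+\frac{2(w\sinh\theta_2+\bar w\sinh\theta_1)}{f_0},\\
&f_0=5\sqrt{17}+\cosh(4x-32it)+4\cosh(64t-2ix),
\end{align*}
is a regular solution of the S-reversal equation. It describes a head-on collision of two solitons.

\medskip
\noindent\textbf{(b) T-reversal nonlocal complex KdV equation.}

The following theorem contains Theorem \ref{main}(iii).

\begin{thm}\label{T}
For $u_0<0$ the only regular $N$-soliton solutions of the T-reversal equation are the stationary waves
\begin{equation}\label{stat}
u=u_0-3u_0\,\mathrm{sech}^2\Big(\sqrt{-3u_0/2}\,(x-x_0)\Big),\qquad x_0\in\mathbb R.
\end{equation}
For $u_0=0$ there are none. For $u_0>0$ a regular solution must have $N_2=0$ and $N_1$ even, $N_1\ge4$. Moreover, for fixed wave numbers and fixed amplitudes $Z_j$ of one mirror pair, the solution is singular when the other $|Z_n|$ are small enough.
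\end{thm}

\begin{proof}
For $u_0\le0$, Proposition \ref{sig} leaves only one KdV soliton at rest. This requires $u_0<0$. Its amplitude $W$ is real by (\ref{c1}) and positive by regularity, which gives (\ref{stat}).

For $u_0>0$ no soliton is at rest, so $N_2=0$ and $N_1$ is even. Every mirror pair has $\sigma>1$, and Lemma \ref{two}(i) excludes $N_1=2$. When the other amplitudes tend to zero, $f$ tends to the function of the chosen pair, uniformly on the rectangle in the proof of that lemma. The winding number remains nonzero, so $f$ has a zero.
\end{proof}

The wave (\ref{stat}) was found in \cite{GP}. The next example shows that the assumption (\ref{nonres}) cannot be dropped from the uniqueness statement.

\medskip
\noindent\textbf{Example 2.} Take $u_0=-2$, $a=i$, $N_1=N_2=1$, $(k_1,l_1)=(\sqrt3,1)$, and let $h_2\to k_1$. Then $R_{12}\to0$, and Theorem \ref{sol} gives in the limit
\[
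f=1+e^{2\sqrt3x}+b^2e^{2(\sqrt3-1)x-32it},\qquad g=4i\,3^{1/4}(\sqrt3-1)\,b\,e^{(\sqrt3-1)x-16it}.
\]
For real $b$ we have $\bar f(x,-t)=f(x,t)$ and $\bar g(x,-t)=-g(x,t)$. For $0<b<1$ we also have $|f|\ge(1-b^2)(1+e^{2\sqrt3x})$. Hence $u$ is a regular, localized, time-periodic solution of the T-reversal equation. It belongs to the three-term family of \cite{GP}, although this regular case was not singled out there.

\medskip
\noindent\textbf{(c) ST-reversal nonlocal complex KdV equation.}

Together with Theorem \ref{local}, the next theorem proves Theorem \ref{main}(i).

\begin{thm}
Let $a$ be real. If $u_0\ge0$, a regular $N$-soliton solution of the ST-reversal equation contains no coupled soliton. If $u_0<0$, take any distinct $K_1,\dots,K_N$ in $(0,\sqrt{-2u_0})$ and
\[
Z_j=ie^{i\delta_j}(-F_j\Pi_j)^{-1/2},\qquad \delta_j\in\mathbb R.
\]
For all sufficiently small $\delta_j$ these data give a regular coupled $N$-soliton solution. It satisfies the local reduction $v=\bar u$ only if all $\delta_j$ vanish.
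\end{thm}

\begin{proof}
The wave numbers are real, so (\ref{c2}) reads $F_j\Pi_j|Z_j|^2=-1$. For $u_0\geq0$ the numbers $F_j$, $\rho_{jn}^2$, and $R_{jm}$ are all positive, and this is impossible.

For the given data $F_j<0$ and $\Pi_j>0$, so (\ref{c2}) holds. If all $\delta_j=0$, Theorem \ref{local} gives (\ref{low}). The phases change $f$ by at most a constant times $\max_j|\delta_j|\prod_j(1+|e^{\theta_j}|^2)$. So (\ref{low}) persists for small $\delta_j$. The last statement follows from (\ref{c1}).
\end{proof}

\section{Conclusion}

We have obtained $N$-soliton solutions of the four complex reductions of the HS system, with reduction conditions that are necessary and sufficient for regular solutions. For the complex, S-reversal, and ST-reversal equations we have determined all pairs $(u_0,N)$ for which regular coupled solutions exist. On a negative background the S-reversal equation carries any number of mirror pairs of moving solitons. On the same background the T-reversal equation has only one regular $N$-soliton solution up to translation, and it is at rest.

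One case of Theorem \ref{main} is not fully settled. For the T-reversal equation with $u_0>0$ and even $N\ge4$, we have not excluded regular solutions at special positions of the solitons. We have also not classified the mixed solutions of the S-reversal equation that Proposition \ref{sig} allows, nor the solutions with resonances or equal velocities.

\begin{thebibliography}{99}
\bibitem{AM1} M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. 110 (2013), 064105.
\bibitem{AM2} M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear equations, Stud. Appl. Math. 139 (2017), 7--59.
\bibitem{HS} R. Hirota and J. Satsuma, Soliton solutions of a coupled Korteweg-de Vries equation, Phys. Lett. A 85 (1981), 407--408.
\bibitem{Lou} S. Y. Lou, Alice-Bob systems, $P_s$-$T_d$-$C$ principles and multi-soliton solutions, arXiv:1603.03975.
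\bibitem{LH} S. Y. Lou and F. Huang, Alice-Bob physics: coherent solutions of nonlocal KdV systems, arXiv:1606.03154.
\bibitem{GP} M. G\"urses and A. Pekcan, Nonlocal KdV equations, Phys. Lett. A 384 (2020), 126894.
\bibitem{GaP} I. Gahramanov and A. Pazarci, Nonlocal integrable equations from four-dimensional Chern-Simons theory, arXiv:2612.37728.
\bibitem{Tam} H. W. Tam, W. X. Ma, X. B. Hu, and D. L. Wang, The Hirota-Satsuma coupled KdV equation and a coupled Ito system revisited, J. Phys. Soc. Japan 69 (2000), 45--52.
\bibitem{SH} J. Satsuma and R. Hirota, A coupled KdV equation is one case of the four-reduction of the KP hierarchy, J. Phys. Soc. Japan 51 (1982), 3390--3397.
\bibitem{HL} H. C. Hu and Q. P. Liu, New Darboux transformation for Hirota-Satsuma coupled KdV system, arXiv:nlin/0204018.
\bibitem{JM} M. Jimbo and T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. RIMS Kyoto Univ. 19 (1983), 943--1001.
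\bibitem{Feng} B. F. Feng, X. D. Luo, M. J. Ablowitz, and Z. H. Musslimani, General soliton solution to a nonlocal nonlinear Schr\"odinger equation with zero and nonzero boundary conditions, Nonlinearity 31 (2018), 5385--5409.
\end{thebibliography}

\end{document}
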